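\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1.}\it}{\par\smallskip}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\om{\omega}
\def\La{\Lambda}
\def\p{\partial}
\def\on{\operatorname}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\CC{\mathbb C}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\begin{document}

\title[Extension of Poisson brackets from orbit spaces]
{Extension of Poisson brackets from orbit spaces of compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact abelian group $K$ act linearly on a symplectic vector space
$V$, and embed $V/K$ in $\R^m$ by a minimal system of invariant polynomials.
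We find all actions for which the Poisson bracket of $V/K$ extends to a
Poisson bracket on $\R^m$. This decides Cushman's conjecture for every
compact abelian group. The answer is the same for polynomial, smooth and
formal extensions: the action must be a product of members of four series
and of one exceptional action. For a circle with at least three nonzero
weights only the resonances $1:\pm k:\dots:\pm k$ occur.
\end{abstract}

\maketitle

\section*{1. Introduction}
Let a compact group $K$ act linearly on a real symplectic vector space $V$,
preserving the symplectic form. The bracket of two invariant functions is
invariant, so the orbit space $V/K$ is a singular Poisson space. A minimal
system of homogeneous generators of $\R[V]^K$ gives a map $\si:V\to\R^m$ which
embeds $V/K$, and the bracket of two generators is a polynomial in the
generators. These polynomials are determined only up to relations, and in
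general they satisfy the Jacobi identity only on $\si(V)$.

Can they be chosen so that the Jacobi identity holds on all of $\R^m$? If so,
every reduced Hamiltonian system is the restriction of a Hamiltonian system
on a Poisson manifold. Cushman conjectured that this is always possible; see
\cite{LMS}, \cite{E}, \cite{W2} for the problem. The basic case is that of a
circle or a torus, which arises from the normal form of a Hamiltonian at a
resonant equilibrium.

Egilsson \cite{E} showed that the conjecture fails for the resonances
$1:1:\pm2$. Davis \cite{D} studied Poisson embedding dimensions further.
McMillan \cite{Mc} proved failure for a series of four-dimensional quotients
by cyclic groups of odd order. On the other hand the conjecture holds for
elementary reasons when the generators are quadratic, and for circle actions
with two degrees of freedom. As far as we know, the actions for which it
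holds have not been determined, even for circles or for cyclic groups.

Here we determine them for all compact abelian groups, see 6.1. Such a group
is described by the lattice $\La\subset\Z^n$ of its resonances, and the
bracket extends if and only if $\La$ is a direct sum of lattices from the
list 2.3. For an effective circle action with $n\ge3$ nonzero weights this
means that the weights are $1,k,\dots,k$, up to order and signs, see 6.2. For
a finite abelian group it means that $K$ is a product of cyclic subgroups of
$U(1)$, of groups $\{\pm1\}$, of cyclic groups generated by
$\on{diag}(-1,\dots,-1,\sqrt{-1})$, and of copies of the diagonal subgroup of
$SO(3)\subset U(3)$, see 6.3.

In section 3 we write down a polynomial extension for each lattice of the
list. Two of the formulas are known from other subjects. One is due to
Etingof, Gan and Ginzburg \cite{EGG}, and the other was used by Chi, Merkulov
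and Schwachh\"ofer \cite{CMS} to construct connections with exotic holonomy.
Sections 4 and 5 show that no other lattice admits even a formal extension.
As in \cite{Mc}, we first linearize a semisimple algebra of quadratic
invariants. We then treat the weights of the generators like a root system
and add up the Jacobi identities along the strings of a shortest weight. The
unknown correction terms cancel in these sums, and what is left is a strong
condition on the lattice.

The result carries over to the orbit spaces of arbitrary Hamiltonian torus
actions, see 6.4. We do not treat nonabelian groups, nor embeddings in a
Poisson manifold of dimension greater than $m$. The second problem is really
a different one: by \cite{Mc}, a quotient $\R^4/\Z_3$ with $m=12$ has no
Poisson embedding in $\R^{12}$ but has one in $\R^{78}$.

\section*{2. Preliminaries}

\subsection*{2.1. The lattice of resonances}
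A compact abelian subgroup of $Sp(2n,\R)$ is conjugate to a closed subgroup
$K$ of the diagonal torus $T^n\subset U(n)$, acting on $V=\CC^n$. It is
determined by the subgroup $\La\subset\Z^n$ of the characters of $T^n$ which
are trivial on $K$. Every subgroup of $\Z^n$ occurs, and we call any of them
a {\it lattice}. A {\it direct sum} of lattices always means a sum of lattices
supported on disjoint sets of coordinates; it corresponds to the product of
the actions. The word {\it indecomposable} refers to such sums.

Let $z_i$ be the coordinates of $V$, and put $w_i=\bar z_i$ and
$\mu_i=z_iw_i$. We multiply the Poisson bracket by an imaginary constant, so
that $\{w_i,z_j\}=\de_{ij}$. For $\al\in\Z^n$ let $\al^\pm$ be its positive
and negative parts, and put
$$
|\al|=\al^++\al^-,\qquad \|\al\|=\sum_i|\al_i|,\qquad
x^\al=z^{\al^+}w^{\al^-},
$$
$$
c(\al,\be)=\tfrac12\bigl(|\al|+|\be|-|\al+\be|\bigr).
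$$
For functions of variables $t_1,\dots,t_n$ we write $\p_i=\p/\p t_i$ and
$\p_\al=\sum\al_i\p_i$. The algebra $\cA=\CC[z,w]^K$ has the basis
$\mu^cx^\la$, where $c\in\Z^n_{\ge0}$ and $\la\in\La$. We have
$$
x^\al x^\be=\mu^{c(\al,\be)}x^{\al+\be},\qquad
\{\mu_i,x^\al\}=\al_ix^\al,\qquad
\{x^\al,x^\be\}=n_{\al,\be}(\mu)\,x^{\al+\be},
$$
where
\begin{equation*}\tag{2.1.1}
n_{\al,\be}(t)=t^{c(\al,\be)}\sum_i
\frac{\al_i^-\be_i^+-\al_i^+\be_i^-}{t_i}.
\end{equation*}
In particular $n_{-\al,\al}=\p_\al t^{|\al|}$.

\subsection*{2.2. The generators}
Write $\be\sqsubseteq\al$ if $\be^+\le\al^+$ and $\be^-\le\al^-$. The minimal
elements of $\La\setminus\{0\}$ for this order form a finite set $\cG$, the
{\it Graver basis} of $\La$, see \cite{St}. Every $\la\in\La$ is a sum of
elements $\be\in\cG$ with $\be\sqsubseteq\la$. The indecomposable monomials
of $\cA$ are the $x^\al$ with $\al\in\cG$ and the $\mu_i$ with
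$e_i\notin\La$. They form a minimal system of generators, and we denote their
number by $m$. Taking real and imaginary parts, once for each pair $\pm\al$,
we get a map $\si:V\to\R^m$ as in the introduction. Any other minimal
homogeneous system differs from this one by a polynomial automorphism of
$\R^m$.

If $e_i\in\La$, then $\Z e_i$ is a direct summand of $\La$. Suppose that
$\La$ contains no $e_i$. Then we take independent variables $t_1,\dots,t_n$
and $y_\al$ $(\al\in\cG)$, called the {\it coordinates}, and define a
homomorphism $\ph$ by
$$
\ph(t_i)=\mu_i,\qquad \ph(y_\al)=x^\al .
$$
We give $t_i$ the {\it weight} $0$ and $y_\al$ the weight $\al$.

\subsection*{2.3. The standard lattices}
Let $D_l\subset\Z^l$ be the lattice of vectors with even sum. We call a
lattice in $\Z^n$ {\it standard} if, after permuting the coordinates and
changing some of their signs, it is one of the following.
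\begin{itemize}
\item[(I)] $\Z a$, where $a\in\Z^n$ is arbitrary.
\item[(II)] The span of $e_1+a,\dots,e_l+a$, where $1\le l<n$ and $a\ne0$ is
supported on the last $n-l$ coordinates.
\item[(III)] $D_n$.
\item[(IV)] $D_l+\Z(e_1+b)$ with $l\ge1$, where either $n=l+1$ and
$b=2e_{l+1}$, or $n=l+2$ and $b=e_{l+1}+e_{l+2}$.
\item[(V)] $(2\Z)^3+\Z(1,1,1)\subset\Z^3$.
\end{itemize}

\section*{3. Construction of extensions}

\subsection*{3.1. Admissible brackets}
Suppose that $\La$ contains no $e_i$. Let $\tau$ be the involution of
$\CC[t,y]$ which fixes the $t_i$ and exchanges $y_\al$ with $y_{-\al}$. We
call a Poisson bracket on $\CC[t,y]$ {\it admissible} if it has real
coefficients, respects the weights, is reversed by $\tau$, and makes $\ph$ a
Poisson homomorphism. An imaginary multiple of an admissible bracket is real
on $\R^m$. So it gives a polynomial Poisson structure for which $\si$ is a
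Poisson map.

The existence of an admissible bracket is not affected by a change of sign of
the $i$-th coordinate of $\Z^n$. Indeed the substitution
$(z_i,w_i)\mapsto(w_i,-z_i)$ preserves the bracket and matches the generators
for the two lattices up to sign. It changes $\tau$ only by the automorphism
which multiplies elements of weight $\la$ by $(-1)^{\la_i}$. So below we may
assume $a\ge0$.

In each construction we use a Lie algebra $\mathfrak l$ spanned by quadratic
generators and containing all $\mu_i$. It acts linearly on the span of the
generators, and we keep these linear brackets. The remaining brackets will be
visibly $\mathfrak l$-equivariant, which is the Jacobi identity with one entry
in $\mathfrak l$.

\subsection*{3.2. Basic examples}
For $\La=0$ take the zero bracket. For $\La=\Z a$ with $\|a\|\ge2$ put
$\{y_{-a},y_a\}=\p_at^a$. Only two coordinates lie outside the span of the
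$t_i$, so nothing remains to be checked. For type (III) all generators are
quadratic, and we get the linear Poisson structure of $\mathfrak{sp}_{2n}$.
These brackets are admissible.

\subsection*{3.3. Type (II)}
The Graver basis consists of the $e_i-e_j$ and the $\pm(e_i+a)$ with
$i,j\le l$. Denote by $A_{ij}$, $p_i$, $q_j$ the coordinates which correspond
to $z_iw_j$, $z_ix^a$, $w_jx^{-a}$. The other coordinates are
$t=(t_{l+1},\dots,t_n)$. Put $P=t^a$ and $P'=\p_aP$. Modulo $\ker\ph$ we must
have
$$
\{p_i,p_j\}=\{q_i,q_j\}=0,\qquad \{q_j,p_i\}=P\de_{ij}+P'A_{ij}.
$$
We keep the first two formulas and correct the third, following \cite{EGG}
(see \cite{DT} for the Poisson version). The components of
$u=t-(\on{tr}A)\,a$ commute with all coordinates. Define $P_k(u)$ and
$R_k(A)$ by
$$
P(u+sa)=\sum_kP_k(u)s^k,\qquad
(\det B)\,B=\sum_kR_k(A)s^k,\quad\text{where } B=(1-sA)^{-1},
$$
and put $\{q_j,p_i\}=\sum_kP_k(u)R_k(A)_{ij}$. If $A$ has rank at most one,
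then $R_k=(\on{tr}A)^k+k(\on{tr}A)^{k-1}A$. So $\ph$ preserves brackets.

From $\{A_{ij},p_r\}=\de_{jr}p_i$ we get
$$
\{(\det B)B_{ij},p_r\}=s\det B\,\bigl((Bp)_iB_{rj}+(Bp)_rB_{ij}\bigr).
$$
This is symmetric in $i$ and $r$, which is the Jacobi identity for
$q_j,p_i,p_r$. The involution $\tau$ transposes $A$ and exchanges $p$ with
$q$, so it reverses the bracket. This gives the identity for two $q$'s and
one $p$, and the other cases are trivial. Thus the bracket is admissible.

\subsection*{3.4. Type (IV)}
The Graver basis consists of the vectors of norm $2$ in $D_l$, the
$\pm b\pm e_i$ with $i\le l$, and $\pm2b$. Let $\zeta$ be the column
$(w_1,\dots,w_l,z_1,\dots,z_l)$ and let $\om_{rs}=\{\zeta_r,\zeta_s\}$, so that
$\om^T=-\om$ and $\om^2=-1$. The coordinates are the $t_i$ with $i>l$ and the
entries of $A=A^T$, $p$, $q$, $U$, $W$, which correspond to
$$
\zeta\zeta^T,\qquad x^b\zeta,\qquad x^{-b}\zeta,\qquad x^{2b},\qquad x^{-2b}.
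$$
Put $P=t^b$ and $P'=\p_bP$. Since $\|b\|=2$, the derivative $\ka=\p_bP'$ is a
constant. With
$$
\hat A=A\om,\qquad f=P+\tfrac\ka4\on{tr}\hat A^2,\qquad
F=f\om+P'A-\ka A\om A
$$
we define
\begin{gather*}
\{p_r,p_s\}=\om_{rs}U,\qquad \{q_r,q_s\}=\om_{rs}W,\qquad \{q_r,p_s\}=F_{rs},\\
\{p,U\}=\{q,W\}=0,\qquad \{W,U\}=4P'f-4\ka\,q^T\om p,\\
\{q,U\}=2(P'-\ka\hat A)p,\qquad \{W,p\}=2(P'+\ka\hat A)q.
\end{gather*}
Since $\zeta^T\om\zeta=0$, the map $\ph$ preserves brackets. The involution
$\tau$ exchanges $p,U$ with $q,W$ and acts on the indices by a permutation
which takes $\om$ to $-\om$. So it reverses the bracket. (The coordinates have
the same shape as those of a level set of the quadratic Casimir function in
the Slodowy slice \cite{GG} of $\mathfrak{sp}_{2l+4}$ for the partition
$(2,2,1^{2l})$. We shall not use this.)

We have $\{A_{kr},p_s\}=p_k\om_{rs}+\om_{ks}p_r$, and likewise for $q$. Hence
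$\{f,p\}=(P'+\ka\hat A)p$. Up to $\tau$ there are four nontrivial Jacobi
identities.

For $q_k,p_r,p_s$ we compute
\begin{multline*}
\{F_{kr},p_s\}=\om_{kr}\{f,p_s\}+\om_{ks}\{f,p_r\}
+\ka(A_{kr}p_s+A_{ks}p_r-A_{rs}p_k)\\
+\om_{rs}\bigl((P'-\ka\hat A)p\bigr)_k .
\end{multline*}
The first line on the right is symmetric in $r,s$. So
$\{F_{kr},p_s\}-\{F_{ks},p_r\}=\om_{rs}\{q_k,U\}$, as required.

For $q_k,p_r,U$ we use $\{p_r,(\hat Ap)_k\}=A_{kr}U-p_kp_r$ and find
$$
\{F_{kr},U\}=2(P'\om_{kr}+\ka A_{kr})U=-\{p_r,\{q_k,U\}\}.
$$

For $q_r,q_s,U$ we have
$$
\{q_r,\{q_s,U\}\}=2\ka(q_rp_s+q_sp_r)-2\ka\,\om_{rs}\,q^T\om p
+2(P'F+\ka F\om A)_{rs}.
$$
The skew part of $P'F+\ka F\om A$ is $P'f\om$. So subtracting the same
expression with $r$ and $s$ exchanged gives $\om_{rs}\{W,U\}$.

For $W,U,p$ we use $\{q^T\om p,p\}=(f+P'\hat A+\ka\hat A^2)p-Uq$ and find
$$
\{\{W,U\},p\}=4(P'^2-\ka^2\hat A^2)p+4\ka Uq=\{\{W,p\},U\}.
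$$
Thus the bracket is admissible.

\subsection*{3.5. Type (V)}
Let $E_r$ be the span of $z_r$ and $w_r$, with the form $\om$ given by the
bracket. The generators span the spaces $S^2E_r$ $(r=1,2,3)$ and
$E_1\otimes E_2\otimes E_3$. For $a,a'\in E_r$ and
$v\in E_1\otimes E_2\otimes E_3$ let $A_r(a,a')$ and $p(v)$ be the linear
combinations of coordinates which correspond to $aa'$ and $v$. Put
$\Delta_r=t_r^2-y_{2e_r}y_{-2e_r}\in\ker\ph$. We define $\{p(v),p(v')\}$ as
the value at $v,v'$ of
$$
\om\otimes A_2\otimes A_3+A_1\otimes\om\otimes A_3+A_1\otimes A_2\otimes\om
+(\Delta_1+\Delta_2+\Delta_3)\,\om\otimes\om\otimes\om .
$$
This is a bracket of the kind introduced in \cite{CMS}, for
$\mathfrak{sl}_2\oplus\mathfrak{so}_4$. It is preserved by $\ph$, and it is
reversed by $\tau$ because it is odd in $\om$.

The Jacobiator of three $p$'s is linear in $(A_1,A_2,A_3)$, and by symmetry it
is enough to consider the terms with $A_1$. Take $a_i\in E_1$ and
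$v_i\in E_2\otimes E_3$ for $i=1,2,3$. Put $A_{ij}=A_1(a_i,a_j)$,
$g_{ij}=(\om\otimes\om)(v_i,v_j)$ and $B=\om\otimes A_3+A_2\otimes\om$.
Evaluation on basis vectors gives
\begin{align*}
\{B(v_1,v_2),p(a_3\otimes v_3)\}
&=2p\bigl(a_3\otimes(g_{13}v_2-g_{23}v_1)\bigr),\\
\om(a_1,a_2)\{\Delta_1,p(a_3\otimes v_3)\}
&=2p\bigl((A_{13}a_2-A_{23}a_1)\otimes v_3\bigr).
\end{align*}
So the terms in question are obtained by applying $2p$ to the cyclic sum of
$$
A_{12}\,a_3\otimes(g_{13}v_2-g_{23}v_1)+g_{12}(A_{13}a_2-A_{23}a_1)\otimes v_3 .
$$
This sum is zero, and the bracket is admissible.

\section*{4. The Jacobi identity modulo the square of the ideal}

In this section and the next, $\La$ contains no $e_i$. Let $\hat\cA$ be the
algebra of invariant formal power series, let $\cO=\CC[[t,y]]$ with maximal
ideal $\mathfrak m$, and let $I\subset\mathfrak m^2$ be the kernel of
$\ph:\cO\to\hat\cA$.

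\subsection*{4.1. Weak extensions}
Put $C=\{i:2e_i\in\La\}$. For $i\in C$ the change of sign of the $i$-th
coordinate preserves $\La$ and $\cG$, and $|\al_i|\le1$ for all
$\al\in\cG\setminus\{\pm2e_i\}$. The elements $z_i^2,\mu_i,w_i^2$ with
$i\in C$ span a semisimple Lie algebra $\mathfrak s$, and we see that it
preserves the span of the generators.

By a {\it weak extension} for $\La$ we mean a skew-symmetric biderivation
$\{\ ,\ \}$ of $\cO$ with the following properties.
\begin{itemize}
\item[(W1)] It respects the weights, and $\ph$ preserves brackets.
\item[(W2)] For $i\in C$, the brackets of $t_i$ and $y_{\pm2e_i}$ with all
coordinates are given by the same linear formulas as in $\cA$.
\item[(W3)] The Jacobi identity holds modulo $I^2$.
\end{itemize}
As in 3.1, the existence of a weak extension is not affected by changes of
sign in $\Z^n$.

\begin{proclaim}{4.2. Lemma}
Suppose that $\hat\cA$ is a quotient of a Poisson algebra whose underlying
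algebra is a power series algebra in $m$ variables. Then every direct summand
of $\La$ has a weak extension.
\end{proclaim}

\begin{demo}{Proof}
Denote the given surjection by $\ph:\cO\to\hat\cA$; we still have to choose
the coordinates. Its kernel $I$ lies in $\mathfrak m^2$ by the minimality of
$m$. There are no linear invariants, so $\{\cO,\cO\}\subset\mathfrak m$ and
$\{\mathfrak m^j,\mathfrak m^k\}\subset\mathfrak m^{j+k-1}$. The Lie ideals
$I\cap\mathfrak m^k$ $(k\ge2)$ filter $I$ with finite-dimensional abelian
quotients. By Whitehead's lemma we can lift $\mathfrak s$, step by step, to a
Lie subalgebra of $\cO$.

Choose numbers $c_1,\dots,c_n$ which are independent over $\Q$. By complete
reducibility, $\sum_{i\notin C}c_i\mu_i$ has an $\mathfrak s$-invariant lift
$h$. Let $\theta$ be the semisimple part of $\{h,\cdot\}$, formed on each
$\cO/\mathfrak m^k$. It is a derivation of the product and of the bracket, it
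annihilates $\mathfrak s$, and it induces the derivation
$\{\ph(h),\cdot\}$ of $\hat\cA$. The algebra $\mathfrak s\oplus\CC\theta$ acts
completely reducibly on each $\cO/\mathfrak m^k$. So our lift of $\mathfrak s$
extends to an equivariant lift of the span of all generators. This gives
coordinates $t_i,y_\al$ with (W2). The derivation
$\theta+\sum_{i\in C}c_i\{t_i,\cdot\}$ multiplies a monomial of weight $\la$ by
$\sum c_i\la_i$, and (W1) follows.

Now let $\La=\La'\oplus\La''$. Then $\cA=\cA'\otimes\cA''$, the coordinates
fall into two groups, and $I=I'\cO+I''\cO$. Let $r:\cO\to\cO'$ send the
coordinates of the second group to zero. For such a coordinate $\eta$ we have
$r(I)\subset I'$ and $r(\p I/\p\eta)\subset I'$, since $I''$ has no linear
terms. For coordinates $\xi_i$ of the first group we have
$\{\xi_1,\xi_2\}\in\cO'+I$ and $\{\eta,\xi_3\}\in I$. Put
$\{\xi_1,\xi_2\}'=r\{\xi_1,\xi_2\}$. Then
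$$
r\{\{\xi_1,\xi_2\},\xi_3\}-\{\{\xi_1,\xi_2\}',\xi_3\}'
=\sum_\eta r\Bigl(\frac{\p\{\xi_1,\xi_2\}}{\p\eta}\Bigr)\,r\{\eta,\xi_3\}
\in I'^2 .
$$
So $\{\ ,\ \}'$ is a weak extension for $\La'$.
\qed\end{demo}

\subsection*{4.3. The coefficients of a weak extension}
For $f\in\cO$ let $f[0]$ and $f[\be]$ in $\CC[[t]]$ be the coefficients of
$1$ and of $y_\be$. Define the ideals
$$
J_0=\bigl(t^{|\la|}:\la\in\La\setminus\{0\}\bigr),\qquad
J_\be=\bigl(t^{c(\la,\be-\la)}:\la\in\La\setminus\{0,\be\}\bigr)
\quad(\be\in\cG).
$$
They are proper ideals, since $\be$ is minimal. We claim that
\begin{equation*}\tag{4.3.1}
f[0]\in J_0\quad\text{and}\quad f[\be]\in J_\be\qquad\text{for } f\in I.
\end{equation*}
Indeed $\ph$ maps monomials to monomials. So if $t^c$ or $t^cy_\be$ occurs in
$f$, then another monomial has the same image. In the first case that monomial
contains some $y_\la$, and then $c\ge|\la|$. In the second case it contains
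some $y_\la$ with $\la\ne\be$, and then $c\ge c(\la,\be-\la)$. It follows from
(4.3.1) that $f[\be]\in J_0$ for $f\in I^2$.

From now on we fix a weak extension. For $\al,\be\in\cG$ put
$$
F_\al=\{y_{-\al},y_\al\}[0],\qquad M_{\be,j}=\{t_j,y_\be\}[\be],\qquad
N_{\al,\be}=\{y_\al,y_\be\}[\al+\be],
$$
the last one if $\al+\be\in\cG$. By (4.3.1),
\begin{equation*}\tag{4.3.2}
F_\al\in\p_\al t^{|\al|}+J_0,\qquad M_{\be,j}\in\be_j+J_\be,\qquad
N_{\al,\be}\in n_{\al,\be}+J_{\al+\be}.
\end{equation*}

\begin{proclaim}{4.4. Proposition}
Fix $\al\in\cG$. Put $L_\be=N_{\al,\be}N_{-\al,\al+\be}$ if both $\be$ and
$\al+\be$ lie in $\cG$, and $L_\be=0$ otherwise. Then for
$\be\in\cG\setminus\{\pm\al\}$
\begin{equation*}\tag{4.4.1}
\sum_jM_{\be,j}\,\p_jF_\al\equiv L_\be-L_{\be-\al}\mod (F_\al,F_\be)+J_0 .
\end{equation*}
\end{proclaim}

\begin{demo}{Proof}
Let $\mathfrak y$ be the ideal generated by all $y_\la$. For reasons of weight,
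the bracket of $y_\gamma$ with any coordinate lies in
$(F_\gamma)+\mathfrak y$. Hence
$\{\mathfrak y^2,y_\gamma\}\subset(F_\gamma)+\mathfrak y^2$. Consider the
congruence
$$
\{\{y_{-\al},y_\al\},y_\be\}\equiv
\{y_{-\al},\{y_\al,y_\be\}\}-\{y_\al,\{y_{-\al},y_\be\}\}\mod I^2 .
$$
To find the coefficient of $y_\be$ modulo $(F_\al,F_\be)$ we may reduce the
inner brackets modulo $\mathfrak y^2$. They become $F_\al$ and
$N_{\pm\al,\be}\,y_{\be\pm\al}$, or zero if $\be\pm\al\notin\cG$. This gives
(4.4.1).
\qed\end{demo}

We call a maximal progression $\be,\be+\al,\dots,\be+r\al$ in
$\cG\setminus\{\pm\al\}$ a {\it string} of $\al$. The right hand sides of
(4.4.1) add up to zero along every string.

\subsection*{4.5. Notation}
Given a set $Y\subset\{1,\dots,n\}$, a bar on a vector means that its entries
outside $Y$ are replaced by zero. A bar on a power series or an ideal means
that the $t_j$ with $j\notin Y$ are replaced by zero. We write $O(r)$ for the
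series of order at least $r$ in the remaining $t_i$.

For the next two lemmas let $b\in\Z^n$ with $b\ge0$ and $d=\|b\|\ge2$, and let
$Y$ be the support of $b$. We assume
\begin{equation*}\tag{4.5.1}
2b\in\La,\qquad b\notin\La,\qquad \bar\la\in\Z b\ \text{ for all }\la\in\La .
\end{equation*}
Put $P=t^b$ and denote $\p_b$ by a prime. The first $d$ derivatives of $P$ are
nonzero, because $b\ge0$. By (4.5.1) we have $2b\in\cG$, $\bar J_0=(P^2)$, and
$\bar J_\be\subset(P)$ for all $\be\in\cG$. Also the simultaneous change of
all signs in $Y$ preserves $\La$.

\begin{proclaim}{4.6. Lemma}
Under the assumption {\rm(4.5.1)}, every $\be\in\cG$ with $\bar\be\ne0$ is of
the form $\pm2b$ or $\pm b\pm e_j$ with $j\notin Y$.
\end{proclaim}

\begin{demo}{Proof}
If $\be\ne\pm2b$, then $\bar\be=\pm b$ by minimality. Suppose that
$\be=v-b$ with $\bar v=0$ and $\|v\|\ge2$. Then $v+b\in\cG$ and
$v-3b\notin\cG$. We apply (4.4.1) to $\al=2b$ and restrict it to $Y$. By
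(4.3.2),
$$
\bar F_\al\in4PP'+(P^2),\qquad \bar F_\be\in(P^2),
$$
so the congruence holds modulo $O(2d-1)$.

Let $j\notin Y$. Then $\overline{\p_jF_\al}\in(P)$, and this element lies in
$(P^2)$ unless the vectors $\pm e_j\pm b$ belong to $\La$. If they do, then
$v_j=0$ by the minimality of $\be$, and so $\bar M_{\be,j}\in(P)$. In both
cases the $j$-th term on the left of (4.4.1) lies in $(P^2)$. Hence the left
hand side is $-4(PP')'+O(2d-1)$.

By (2.1.1) and (4.3.2) we have $\bar N_{\al,\be}=-2P'+O(d)$ and
$\bar N_{-\al,\al+\be}=2P'+O(d)$. So the right hand side is
$-4P'^2+O(2d-1)$. In degree $2d-2$ we get $PP''=0$, a contradiction.
\qed\end{demo}

One family of lattices needs terms of higher order in $y$.

\begin{proclaim}{4.7. Lemma}
Let $\La=D_l+\Z(e_1+b)$, where $l\ge1$, $b\ge0$ has the support
$Y=\{l+1,\dots,n\}$, and $d=\|b\|\ge3$. Then $\La$ has no weak extension.
\end{proclaim}

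\begin{demo}{Proof}
Suppose that it has one. Condition (4.5.1) holds, $C=\{1,\dots,l\}$, and $\cG$
is as in 3.4. Call $s$ the {\it level} of a weight $\la$ if $\bar\la=sb$. Put
$$
a=y_{2e_1},\quad p=y_{b-e_1},\quad \tilde p=y_{b+e_1},\quad q=y_{e_1-b},\quad
U=y_{2b},\quad H=\{q,U\}.
$$
Let $\chi$ send all coordinates to zero except $a,p,U$ and the $t_i$ with
$i\in Y$. It annihilates all elements of negative level, and all those whose
weight involves one of $e_2,\dots,e_l$. By {\it coefficients} we now mean the
coefficients of monomials in $a,p,U$. In the levels $0$ and $1$ the only such
monomials are $a^r$ and $a^rp$. In particular
$$
\chi H=S\,ap,\qquad \chi(\p H/\p t_1)=S_1\,ap
$$
for some power series $S,S_1$ in the $t_i$ with $i\in Y$. We record three facts.

(a) In an element of $\chi(I^2)$, the coefficient of any monomial of degree at
most $3$ lies in $(P)$. This follows from (4.3.1), since in each splitting of
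the monomial into two factors one factor has degree at most $1$.

(b) If $\xi,\eta$ are coordinates and $\xi$ has negative level, then
$\chi\{\xi,\eta\}$ has its coefficients in $O(d-1)$, except possibly for
$\chi\{q,U\}$. Indeed in the other cases the only possible coefficient is some
$\bar F_\gamma$ or $\bar N_{\gamma,\gamma'}$, and (4.3.2) applies. In
particular $\chi\{q,p\}=O(d)$ and $\chi\{q,\tilde p\}=(P'+O(d))\,a$.

(c) $S_1\in(P)$. Indeed $\{a,q\}=\{a,U\}=0$ by (W2), so $\{a,H\}\in I^2$.
Also $\chi\{a,H\}=-2S_1a^2p$ by (W2), and we can use (a).

For $\pi\in\{p,\tilde p\}$ we apply $\chi$ to
\begin{equation*}\tag{4.7.1}
\{\{q,\pi\},U\}+\{\{\pi,U\},q\}-\{H,\pi\}\in I^2 .
\end{equation*}
We expand each outer bracket as $\{f,\eta\}=\sum_\xi(\p f/\p\xi)\{\xi,\eta\}$,
where $\xi$ runs over the coordinates. We compute modulo the ideal
$\mathfrak a$ generated by $O(d-1)$ and $S\,ap$.

The second term of (4.7.1) vanishes by (b), and so do the contributions of all
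$\xi$ of negative level to the other two terms. In the first term the $\xi$ of
positive level contribute nothing, because the derivative has negative level.
By (W2) and the weights, only the $t_i$ with $i\in Y$ contribute in level $0$.
So the first term is
$$
\sum_{i\in Y}\p_i\chi\{q,\pi\}\cdot\chi\{t_i,U\}.
$$
In the third term the only $\xi$ of positive level with
$\chi(\p H/\p\xi)\ne0$ are $\tilde p$ and $p$. The derivatives are
$\bar N_{e_1-b,2b}=O(d-1)$ and $Sa$. Thus
$$
\chi\{H,\pi\}\equiv Sa\,\chi\{p,\pi\}
+\sum_{\xi\text{ of level }0}\chi(\p H/\p\xi)\,\chi\{\xi,\pi\}\mod\mathfrak a,
$$
and each derivative in the last sum is divisible by $p$.

Take $\pi=\tilde p$ and look at the coefficient of $aU$. The coefficients of
$U$ in $\chi\{t_i,U\}$ and in $\chi\{p,\tilde p\}$ are $2b_i$ and $1$, modulo
$(P)$. With (a) we obtain
$$
S=2P''+O(d-1).
$$
So all elements of $\mathfrak a$ have their coefficients in $O(d-2)$.

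Now take $\pi=p$ and look at the coefficient of $ap^2$. The first term lies in
$\mathfrak a$. By (W2) and the weights, the only $\xi$ of level $0$ with
$\chi\{\xi,p\}\ne0$ are $t_1$ and the $t_i$ with $i\in Y$. The contribution of
$t_1$ lies in $(P)$ by (c), and $\chi\{t_i,p\}=(b_i+O(d))\,p$. Hence
$S'=O(d-2)$. In degree $d-3$ this says $P'''=0$, a contradiction.
\qed\end{demo}

\section*{5. Lattices with a weak extension}

Throughout this section $\La$ is indecomposable, contains no $e_i$, and has a
weak extension. We shall prove that it is standard.

\subsection*{5.1. Roots}
We call the vectors of norm $2$ in $\La$ the {\it roots}, and we denote their
span by $\La_0$. Say that $i$ and $j$ are equivalent if $e_i-e_j$ or $e_i+e_j$
lies in $\La$. After changes of sign we may assume that $e_i-e_j\in\La$ for
all equivalent $i,j$. The set $C$ is a union of classes. A vector belongs to
$\La_0$ if and only if its sum over each class in $C$ is even and its sum over
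each other class is zero. It follows that $\cG\cap\La_0$ is the set of roots.

If $\La=\La_0$, there is only one class. Then $\La$ is $D_n$ or the lattice of
vectors with sum zero, and both are standard. So assume $\La\ne\La_0$. We call
a vector $\la$ {\it visible} if
$$
\la\in\La\setminus\La_0\quad\text{and}\quad\sum_{i\in C}|\la_i|\le1 .
$$

\subsection*{5.2. A shortest visible vector}
Suppose that visible vectors exist, and let $\nu\ge3$ be their least norm.
Every visible vector of norm $\nu$ lies in $\cG$. Choose one and call it $\al$.
By adding roots and changing the signs of whole classes we can arrange that
$\al\ge0$ and that its support meets each class at most once. After
renumbering,
$$
\al=b\quad\text{or}\quad\al=b+e_1\ \text{ with } 1\in C,
$$
where the support $Y$ of $b$ is disjoint from $C$. We use the notation of 4.5
for this set $Y$, without assuming (4.5.1). Let $Y'$ be the set of those
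$j\notin Y$ which are equivalent to an element $i(j)$ of $Y$, and put
$\de_j=e_j-e_{i(j)}$.

\begin{proclaim}{Lemma}
There is a linear map $\ell$ from $\Q^n$ to the polynomials in the $t_i$
$(i\in Y)$ with the following properties.
\begin{itemize}
\item[(1)] $\ell(\la)=\overline{\p_\la\p_\al t^\al}$ if $\la$ vanishes on $Y'$.
\item[(2)] $\ell(\al+\de_j)=\ell(e_{i(j)})$ for $j\in Y'$.
\item[(3)] $\ell(\rho)=0$ if $\rho$ is the sum of a string of $\al$ which
contains none of the $\pm\de_j$.
\end{itemize}
\end{proclaim}

\begin{demo}{Proof}
By the description of $\La_0$, a nonzero $\la\in\La$ with
$\|\la-\bar\la\|\le1$ is either visible or one of the $\pm\de_j$. Put
$g_j=\overline{\p_jF_\al}$. Then (4.3.2) gives
\begin{gather*}
\bar J_0\subset O(\nu),\qquad
\bar F_\be=O(\nu-1)\ \text{ unless $\be$ is one of the $\pm\de_j$},\\
g_j=\overline{\p_j\p_\al t^\al}+O(\nu-1)\quad\text{for } j\notin Y'.
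\end{gather*}

Let $j\in Y'$ and $i=i(j)$. If $c(\la,\de_j-\la)$ is supported in $Y$ for some
$\la\in\La\setminus\{0,\de_j\}$, then the parts of $\la$ and $\de_j-\la$
outside $Y$ are $0$ and $e_j$, in some order. So both vectors are visible, and
we get $\bar J_{\de_j}\subset O(\nu-1)$.

The vector $\be=\al+\de_j$ is visible of norm $\nu$, so $\be\in\cG$, while
$\al+\be\notin\cG$. By (2.1.1) we have $n_{\al,\de_j}=-\al_i$ and
$n_{-\al,\be}=\p_\al t^{\al-e_i}$. So (4.4.1) becomes
\begin{equation*}\tag{5.2.1}
\sum_k\bar M_{\be,k}\,g_k=\overline{\p_i\p_\al t^\al}+O(\nu-1).
\end{equation*}
For $k\in Y'$ the constant term of $\bar M_{\be,k}$ is $1$ if $k=j$ and $0$
otherwise. Applying (5.2.1) to a $j\in Y'$ for which $g_j$ has the least
order, we see that $g_k=O(\nu-2)$ for all $k$.

Define $\ell(\la)$ as the part of degree $\nu-2$ of $\sum\la_kg_k$. For every
$\be$ the restriction of the left hand side of (4.4.1) is now
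$\ell(\be)+O(\nu-1)$. Property (1) is clear, (2) follows from (5.2.1), and (3)
follows by summing (4.4.1) along the string.
\qed\end{demo}

\begin{proclaim}{5.3. Proposition}
If $\al=b$ in {\rm5.2}, then $\La$ is of type {\rm(I)} or {\rm(II)}.
\end{proclaim}

\begin{demo}{Proof}
Let $\la$ vanish on $Y'$ and put $s_i=\al_i/t_i$. With sums over $Y$ we have
$$
\ell(\la)=t^\al\Bigl(\sum\la_is_i\sum\al_is_i-\sum\la_is_i^2\Bigr).
$$
If this is zero, then $\la_i(\al_i-1)=0$ and $\la_i/\al_i+\la_k/\al_k=0$ for
all $i\ne k$ in $Y$. Since $\nu\ge3$, either $Y$ has at least three elements
or some $\al_i\ge2$. Hence
\begin{equation*}\tag{5.3.1}
\ell(\la)=0\quad\text{implies}\quad\bar\la=0 .
\end{equation*}

Suppose that $\be=\al+\de_j+\de_k\ge0$ for some $j,k\in Y'$, possibly equal.
Then $\be$ is visible of norm $\nu$, and $\be\pm\al\notin\cG$. So $\be$ alone
forms a string, and Lemma 5.2 gives
$$
0=\ell(\be)=\ell(e_{i(j)}+e_{i(k)}-\al).
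$$
This contradicts (5.3.1). Therefore, if $Y'$ is not empty, all $j\in Y'$ have
the same $i=i(j)$, and $\al_i=1$.

Next suppose that some $\be\in\cG\setminus\{\pm\al\}$ vanishes on $Y'$ and has
$\bar\be\ne0$. The sum $\rho$ of its string satisfies $\bar\rho=0$ by Lemma
5.2 and (5.3.1). So $\bar\be\in\frac12\Z\al$, and by minimality
$\bar\be=\pm\frac12\al$. Then all $\al_i$ are even and $Y'$ is empty. The same
argument now applies to every element of $\cG\setminus\{\pm\al\}$ which does not
vanish on $Y$. So $\frac12\al$ satisfies (4.5.1), and its norm is at least $2$. By
Lemma 4.6, $\be=\pm\frac12\al\pm e_j$. This is a visible vector of norm
$\frac\nu2+1<\nu$, a contradiction.

Modulo the $\de_j$, every element of $\La$ is congruent to one which vanishes
on $Y'$. By what we have just proved, the latter is the sum of a multiple of
$\al$ and an element of $\La$ which vanishes on $Y\cup Y'$. As $\La$ is
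indecomposable, it is spanned by $\al$ and the $\al+\de_j$. If $Y'$ is empty
this is type (I). Otherwise it is type (II) with $a=\al-e_i$.
\qed\end{demo}

\begin{proclaim}{5.4. Proposition}
If $\al=b+e_1$ in {\rm5.2}, then $\La$ is of type {\rm(IV)}.
\end{proclaim}

\begin{demo}{Proof}
Here $d=\|b\|=\nu-1\ge2$, $2b\in\La$, and $b\notin\La$. Put
$\psi(\la)=\bar\la+\la_1b$. If $\la$ vanishes on $Y'$, then
$\ell(\la)=\p_{\psi(\la)}t^b$, which is zero only for $\psi(\la)=0$.

Suppose that $j\in Y'$, and put $i=i(j)$. The vector $\be=b-e_1+\de_j$ is
visible of norm $\nu$. The vector $\be+\al=2b+\de_j$ also lies in $\cG$: its
norm is less than $2\nu$, and every nonzero lattice vector below it is
nonnegative and vanishes on $C$, hence is visible. Neither
$\be-\al=\de_j-2e_1$ nor $\be+2\al$ lies in $\cG$. So we have a string with the
sum $3b-e_1+2\de_j$. By Lemma 5.2 we get $\ell(b+2e_i-3e_1)=0$, that is,
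$2e_i-2b=0$. This is impossible, so $Y'$ is empty.

Now the sum $\rho$ of every string satisfies $\psi(\rho)=0$. Since
$\psi(\al)=2b$, it follows that $\psi(\be)\in\Z b$ for all $\be\in\cG$. Thus
(4.5.1) holds. By Lemma 4.6, the elements of $\cG$ which do not vanish on $Y$
are $\pm2b$ and vectors $\pm b\pm e_j$. Each such $j$ lies in the class $B$ of
$1$.

Suppose that $\be\in\cG$ is not a root and vanishes on $Y$ but not on $B$. By
minimality $\be=\pm e_j+v$, where $j\in B$ and $v$ vanishes on $Y\cup B$. Then
$b+v\in\La$. So some element of $\cG$ below $b+v$ vanishes on $B$ but not on
$Y$, contrary to the previous paragraph.

Hence every element of $\cG$ is supported in $Y\cup B$ or in its complement.
As $\La$ is indecomposable, $\La=D_l+\Z(e_1+b)$ with $l=\#B$. By Lemma 4.7 we
have $d=2$.
\qed\end{demo}

\begin{proclaim}{5.5. Proposition}
If $\La\ne\La_0$ and there is no visible vector, then $\La$ is of type
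{\rm(V)}.
\end{proclaim}

\begin{demo}{Proof}
Let $\la'$ be the part outside $C$ of some $\la\in\La$. Then $2\la'\in\La$, so
$2\la'\in\La_0$, and so $\la'\in\La_0$. As $\La$ is indecomposable and differs
from $\La_0$, we conclude that $C=\{1,\dots,n\}$. By (W2), $M_{\be,j}=\be_j$.

We may assume that $\al=e_1+\dots+e_k$ is a shortest vector of
$\La\setminus\La_0$. Then $k\ge3$, and the elements of $Y=\{1,\dots,k\}$ are
pairwise inequivalent. In this proof a bar on a power series means reduction
modulo the $t_j$ with $j>k$ and also modulo the $t_i^2$ with $i\le k$. A vector
of $\La_0$ supported in $Y$ has even entries. So
$$
\bar J_0\subset O(k),\qquad \bar J_{-2e_i}\subset O(k-1)\ \ (i\le k),\qquad
\bar F_\be=O(k-1)\ \text{ if $\be$ is not a root}.
$$
Let $\ell(\la)$ be the part of degree $k-2$ of $\overline{\p_\la F_\al}$. By
(4.4.1), $\ell$ vanishes on the sum of every string of $\al$ which contains no
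root.

Now apply (4.4.1) to $\be=\al-2e_i$ with $i\le k$. We have
$\al+\be\notin\cG$ and $N_{\al,-2e_i}=-2$. Moreover $n_{-\al,\be}$ is the
elementary symmetric function $E_i$ of degree $k-2$ in the $t_j$ with
$j\in Y\setminus\{i\}$. Hence
\begin{equation*}\tag{5.5.1}
\ell(\al-2e_i)=2E_i .
\end{equation*}
If $k\ge4$, each vector $\al-2e_i-2e_j$ with $i\ne j$ in $Y$ forms a string by
itself. Then $\ell(\al)=2E_i+2E_j$ for all such $i,j$. This gives $E_1=E_2$,
which is false. So $k=3$, and solving (5.5.1) we find
$\ell(e_i)=t_i+t_1+t_2+t_3$. In particular $\ell$ is injective on $\Q^Y$.

Suppose $n>3$. We claim that some $\be\in\cG$ with $0\ne\bar\be\ne\be$ lies on
a string without roots. If some $j>3$ is equivalent to an element of $Y$, say
to $1$, take $\be=e_j-e_2+e_3$, which forms a string by itself. Otherwise take
any $\be\in\cG$ with $0\ne\bar\be\ne\be$; there is one since $\La$ is
indecomposable. A root on its string would have to vanish on $Y$, and such a
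root forms a string by itself. This proves the claim.

Let $\rho$ be the sum of this string. Changing all signs outside $Y$ gives
another string without roots. Adding the two equations we get
$\ell(\bar\rho)=0$, so $\bar\rho=0$. Then $\bar\be$ is a nonzero integral
multiple of $\al$, contrary to the minimality of $\be$. Thus $n=3$. The three
coordinates are inequivalent, so $\La=(2\Z)^3+\Z\al$.
\qed\end{demo}

\section*{6. The extension theorem}

\begin{proclaim}{6.1. Theorem}
Let $K\subset T^n$ be a closed subgroup with lattice $\La$, acting on
$V=\CC^n$. Let $\si:V\to\R^m$ be given by a minimal system of homogeneous
generators of $\R[V]^K$. Then the following are equivalent.
\begin{itemize}
\item[(1)] There is a polynomial Poisson structure on $\R^m$ for which $\si$ is
a Poisson map.
\item[(2)] There is a smooth Poisson structure near $0\in\R^m$ for which $\si$
is a Poisson map near $0\in V$.
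\item[(3)] The Poisson algebra $\hat\cA$ of complex formal invariants is a
quotient of a Poisson algebra of formal power series in $m$ variables.
\item[(4)] $\La$ is a direct sum of standard lattices {\rm2.3}.
\end{itemize}
\end{proclaim}

\begin{demo}{Proof}
Clearly (1) implies (2), and passing to Taylor series shows that (2) implies
(3).

Assume (3). If $e_i\in\La$, choose lifts $\xi,\eta$ of $z_i,w_i$ to the power
series algebra. Their bracket is a unit. So the quotient by $(\xi,\eta)$ is a
power series algebra in $m-2$ variables which carries the Dirac bracket, that
is, the transverse Poisson structure of \cite{W1}. It maps onto
$\hat\cA/(z_i,w_i)$ with its Dirac bracket, and this is the Poisson algebra
which belongs to the complement of the standard summand $\Z e_i$. So we may
assume that $\La$ contains no $e_i$. By Lemma 4.2 each indecomposable summand
of $\La$ has a weak extension. By 5.1 and Propositions 5.3--5.5 it is standard.
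Thus (4) holds.

Finally, (1) is preserved by products of actions. It holds for a summand
$\Z e_i$, where $\si$ is the identity of $\R^2$, and section 3 proves it for
all standard lattices without such a summand. So (4) implies (1).
\qed\end{demo}

\begin{proclaim}{6.2. Corollary}
Let a circle act on $\CC^n$ with nonzero weights $k_1,\dots,k_n$ whose
greatest common divisor is $1$. The conditions of {\rm6.1} hold if and only
if $n\le2$, or $(|k_1|,\dots,|k_n|)$ is a permutation of $(1,k,\dots,k)$ for
some $k\ge1$.
\end{proclaim}

\begin{demo}{Proof}
The lattice is indecomposable and $\Z^n/\La\cong\Z$. In the types (III), (IV)
and (V) the class of $e_1$ has order $2$, so these do not occur. Type (I)
occurs exactly for $n\le2$. In type (II) we must have $n=l+1$ and $a=ke_n$, and
then the weights are $(-k,\dots,-k,1)$, up to order and signs.
\qed\end{demo}

\begin{proclaim}{6.3. Corollary}
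For a finite group $K\subset T^n$ the conditions of {\rm6.1} hold if and only
if, up to a permutation of the coordinates, the action is a product of actions
of the following groups:
\begin{itemize}
\item a cyclic subgroup of $U(1)$, possibly trivial;
\item $\{\pm1\}\subset U(l)$;
\item the group generated by $\on{diag}(-1,\dots,-1,\sqrt{-1})\in U(l+1)$;
\item the group of the four diagonal matrices in $SO(3)\subset U(3)$.
\end{itemize}
\end{proclaim}

\begin{demo}{Proof}
These are the groups which belong to the standard lattices of finite index.
Each of them is unchanged if some of the diagonal entries are inverted.
\qed\end{demo}

\subsection*{6.4. Hamiltonian torus actions}
Let a torus $T$ act in a Hamiltonian way on a symplectic manifold $X$, and let
$x\in X$ have the stabilizer $K$ and the symplectic slice $V$. By the normal
form of Marle \cite{Ma} and Guillemin--Sternberg \cite{GS}, the Poisson space
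$X/T$ near the orbit of $x$ is isomorphic to $\R^r\times V/K$ near the origin.
Here $r=\dim T/K$, and $\R^r$ carries the zero bracket. By Schwarz's theorem
\cite{S} every smooth invariant function on $\R^r\times V$ is a smooth function
of the polynomial generators. So $r+m$ is the least dimension of a manifold in
which this germ of $X/T$ can be smoothly embedded.

\begin{proclaim}{Corollary}
The germ of $X/T$ at the orbit of $x$ has a Poisson embedding in a smooth
Poisson manifold of this least dimension if and only if the lattice of the
$K$-module $V$ is a direct sum of standard lattices.
\end{proclaim}

\begin{demo}{Proof}
If the condition holds, take the product of $\R^r$ with the Poisson structure
of 6.1(1). Conversely, the complex formal Poisson algebra of $\R^r\times V/K$
at the origin is the one which belongs to the lattice
$\La\oplus0\subset\Z^{n+r}$. An embedding of the least dimension gives
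condition 6.1(3) for this lattice. Hence its indecomposable summands are
standard, and these include the indecomposable summands of $\La$.
\qed\end{demo}

In the same way, Corollary 6.3 answers the local question for symplectic
orbifolds with abelian isotropy groups.

\begin{thebibliography}{99}

\bibitem{CMS}
Q.-S. Chi, S.A. Merkulov, L.J. Schwachh\"ofer,
\emph{On the existence of infinite series of exotic holonomies},
Invent. Math. 126 (1996), 391--411.

\bibitem{D}
B.L. Davis,
\emph{Embedding dimensions of Poisson spaces},
Int. Math. Res. Not. 2002, no. 34, 1805--1839.

\bibitem{DT}
F. Ding, A. Tsymbaliuk,
\emph{Representations of infinitesimal Cherednik algebras},
Represent. Theory 17 (2013), 557--583.

\bibitem{E}
A.S. Egilsson,
\emph{On embedding the $1:1:2$ resonance space in a Poisson manifold},
Electron. Res. Announc. Amer. Math. Soc. 1 (1995), 48--56.

\bibitem{EGG}
P. Etingof, W.L. Gan, V. Ginzburg,
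\emph{Continuous Hecke algebras},
Transform. Groups 10 (2005), 423--447.

\bibitem{GG}
W.L. Gan, V. Ginzburg,
\emph{Quantization of Slodowy slices},
Int. Math. Res. Not. 2002, no. 5, 243--255.

\bibitem{GS}
V. Guillemin, S. Sternberg,
\emph{A normal form for the moment map},
in: Differential Geometric Methods in Mathematical Physics,
Reidel, Dordrecht (1984), 161--175.

\bibitem{LMS}
E. Lerman, R. Montgomery, R. Sjamaar,
\emph{Examples of singular reduction},
in: Symplectic Geometry, London Math. Soc. Lecture Note Ser. 192 (1993),
127--155.

\bibitem{Ma}
C.-M. Marle,
\emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e
symplectique},
Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 227--251.

\bibitem{Mc}
A.F. McMillan,
\emph{On embedding singular Poisson spaces},
Ph.D. thesis (2011), arXiv:1108.2207.

\bibitem{S}
G.W. Schwarz,
\emph{Smooth functions invariant under the action of a compact Lie group},
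Topology 14 (1975), 63--68.

\bibitem{St}
B. Sturmfels,
\emph{Gr\"obner Bases and Convex Polytopes},
Univ. Lecture Ser. 8, Amer. Math. Soc., Providence (1996).

\bibitem{W1}
A. Weinstein,
\emph{The local structure of Poisson manifolds},
J. Differential Geom. 18 (1983), 523--557.

\bibitem{W2}
A. Weinstein,
\emph{Poisson geometry},
Differential Geom. Appl. 9 (1998), 213--238.

\end{thebibliography}
\end{document}
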